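\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfz}{\mathbf z}
\newcommand{\bfp}{\mathbf p}
\newcommand{\bfq}{\mathbf q}
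\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\Hilb}{Hilb}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Sharp Fujita-type bounds for $T$-varieties]
{Sharp Fujita-type bounds for singular $T$-varieties of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional projective log canonical complexity-one $T$-variety with $K_X$ Cartier, and let $H$ be ample. We prove in every characteristic that $(k+1)K_X+mH$ is $k$-jet ample for $m\geq (k+1)(n+2)-1$, and that both coefficients are optimal when $n\geq 3$. If $X$ is $\QQ$-factorial, then $K_X+(n+r)H$ separates all smoothable subschemes of length $r$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following conjecture, which goes back to Fujita \cite{Fuj}.

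\begin{conjecture}\label{conj}
Let $H$ be an ample Cartier divisor on an $n$-dimensional projective variety $X$ which is smooth or mildly singular.
\begin{enumerate}
\item $K_X+mH$ is basepoint free for $m\geq n+1$.
\item $K_X+mH$ is very ample for $m\geq n+2$.
\end{enumerate}
\end{conjecture}

Reider settled the case of smooth complex surfaces \cite{Rei}. For smooth complex varieties of any dimension, Han obtained a linear bound in the first part \cite{Han}, and a proof of the bound $n+1$ appears in the preprint \cite{OAI}. In positive characteristic the conjecture already fails for surfaces \cite{GZZ}. For singular toric varieties, the second part is due to Payne \cite{Pay}, and Gonz\'alez and Zhu extended it to higher jets \cite{GZ}. Laface proved the first part for projectivized toric vector bundles \cite{Laf}.

Our starting point is the work of Altmann and Ilten \cite{AI} on \emph{complexity-one $T$-varieties}, the normal $n$-dimensional varieties on which a torus $T$ of dimension $n-1$ acts faithfully. They proved the first part of Conjecture \ref{conj} for such varieties with rational Gorenstein singularities in characteristic zero. We extend their theorem to jets of every order, to log canonical singularities, and to every characteristic.

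A Cartier divisor $L$ \emph{separates} a finite subscheme $Z$ if the restriction $H^0(X,L)\to H^0(Z,L|_Z)$ is surjective. It is \emph{$k$-jet ample} if it separates the subscheme defined by $\fm_{x_0}\cdots\fm_{x_k}$ for all points $x_0,\ldots,x_k$, distinct or not. For $k=0$ and $k=1$, this means basepoint free and very ample.

\begin{theorem}[Jet ampleness]\label{thm:main}
Let $X$ be a projective complexity-one $T$-variety of dimension $n$. Assume that $K_X$ is Cartier and $X$ is log canonical, and let $H$ be an ample Cartier divisor. Then for every $k\geq0$,
\[
(k+1)K_X+mH\quad\text{is $k$-jet ample for}\quad m\geq (k+1)(n+2)-1.
\]
In particular, $K_X+mH$ is basepoint free for $m\geq n+1$, and $2K_X+mH$ is very ample for $m\geq 2n+3$.
\end{theorem}

Rational Gorenstein singularities in characteristic zero are canonical \cite[Corollary 5.24]{KM}, so the case $k=0$ contains the theorem of Altmann and Ilten. The bound on $m$ is attained by $\PP^n$ for every $k$. Without log canonicity there is no bound at all, see Example \ref{ex:nonlc}. The coefficient of $K_X$ cannot be lowered either, however large a bound on $m$ we allow:

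\begin{theorem}[Sharpness]\label{thm:ex}
Let $n\geq3$ and $a\geq2$. There is an $n$-dimensional projective $\QQ$-factorial complexity-one $T$-variety $X$ with Gorenstein toric singularities, and an ample Cartier divisor $H$, such that $jK_X+mH$ is not $k$-jet ample whenever $k\geq 1$, $j\leq k$ and $m<a$.
\end{theorem}

So the second part of Conjecture \ref{conj} is false for the varieties considered in \cite{AI}. Our last theorem locates the failure. A finite subscheme is \emph{smoothable} if it is a limit of reduced subschemes in the Hilbert scheme of $X$.

\begin{theorem}[Finite subschemes]\label{thm:finite}
Let $X$ and $H$ be as in Theorem \ref{thm:main}. Assume that the closure of a general $T$-orbit is $\QQ$-Cartier, for instance that $X$ is $\QQ$-factorial. Then for $m\geq n+r$, the divisor $K_X+mH$ separates every smoothable subscheme of length $r$. If $X$ is locally factorial, it separates every subscheme of length $r$.
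\end{theorem}

This bound is again attained by $\PP^n$. We do not know whether the $\QQ$-Cartier hypothesis is needed.

\begin{cor}[Very ampleness]\label{cor:va}
Let $X$ and $H$ be as in Theorem \ref{thm:main}. Then $K_X+mH$ is very ample for $m\geq n+2$ if $X$ is locally factorial. In characteristic zero, the same holds if $X$ is a $\QQ$-factorial local complete intersection with rational singularities.
\end{cor}

As in \cite{AI}, we reduce to torus fixed points and distinguish contraction from contraction-free fixed points. The latter are handled by a rounding argument in the style of \cite{Pay,AI,GZ}. At the former, Altmann and Ilten use that $K_X+mH$ is nef, which says nothing about jets. We use two other ideas. One is to move a real divisor continuously on the quotient curve, and to show that the spaces of forms killed by a given linear form stay inside one maximal such space, see Lemma \ref{lemma:connected}. The other is to bound the rank of this linear form from below by a telescoping sum, see Proposition \ref{prop:rank}.

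We set up notation in \S\ref{sec:prelim}. The two kinds of fixed points are studied in \S\ref{sec:free} and \S\ref{sec:contraction}. Theorems \ref{thm:main}, \ref{thm:finite} and \ref{thm:ex} are proved in \S\ref{sec:jets}, \S\ref{sec:finite} and \S\ref{sec:examples}, respectively. The ground field $\KK$ is algebraically closed of arbitrary characteristic. For curves the results follow from Riemann--Roch, so we assume $n\geq2$.

\section{Preliminaries on Divisorial Polytopes}\label{sec:prelim}

Let $X$ be a projective complexity-one $T$-variety of dimension $n$ with $K_X$ Cartier, and let $M$ be the character lattice of $T$. We recall the description of $X$ from \cite{PS,IS}; see also \cite[\S2]{AI}. The interior of a convex set $C$ is written $C^\circ$.

\subsection{Functions and forms}
The field $\KK(X)^T$ is the function field of a smooth projective curve $Y$, and $\KK(X)$ is the fraction field of $\KK(Y)[M]$. A homogeneous rational function of weight $u$ has the form $g=f\chi^u$ with $f\in\KK(Y)$. A homogeneous rational $n$-form of weight $u$ is the product of $\chi^u$, a rational $1$-form $\eta$ on $Y$, and a fixed invariant volume form on $T$. We abbreviate it to $\theta=\eta\chi^u$. The \emph{exponents} of $g$ and $\theta$ at $P\in Y$ are the following points of $M\times\ZZ$:
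\[
e_P(g)=(u,-\ord_Pf),\qquad e_P(\theta)=(u,-\ord_P\eta-1).
\]

An invariant prime divisor $E$ has $\ord_E(f\chi^u)=\langle v_E,u\rangle+c_E\ord_Pf$ for some $v_E$ in the dual lattice, some integer $c_E\geq0$, and some $P\in Y$. We call $E$ \emph{horizontal} if $c_E=0$, and otherwise say that it \emph{lies over} $P$. Let $\cE_P$ be the set of those $E$ which are horizontal or lie over $P$, and set $\nu_E(u,y)=\langle v_E,u\rangle-c_Ey$. For $E\in\cE_P$ we have
\begin{equation}\label{eq:ord}
\ord_Eg=\nu_E(e_P(g)),\qquad \ord_E\theta=\nu_E(e_P(\theta))-1,
\end{equation}
see \cite[Proposition 3.14 and Theorem 3.21]{PS}. The same formulas hold on any normal equivariant birational model of $X$.

\subsection{Polarizations and fixed points}
Let $H=\sum\ell_EE$ be an ample Cartier divisor, which we may take to be invariant. For $u\in M_\RR$ set
\[
\Psi_P(u)=\min_{E\text{ over }P}\frac{\langle v_E,u\rangle+\ell_E}{c_E},\qquad
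\Psi(u)=\sum_P\Psi_P(u)\cdot P,
\]
and $\Psi^m(u)=m\Psi(u/m)$. Let $\Box$ be the set of those $u$ with $\deg\Psi(u)\geq0$ and $\langle v_E,u\rangle+\ell_E\geq0$ for all horizontal $E$. Put
\[
\Delta_P=\{(u,y)\in\Box\times\RR\mid y\leq\Psi_P(u)\}.
\]
Thus $\nu_E\geq-\ell_E$ on $\Delta_P$ for $E\in\cE_P$. We use the following facts from \cite[\S3]{IS} and \cite[\S2]{AI}.
\begin{enumerate}
\item $\Box$ is a full-dimensional lattice polytope, and all vertices of $\Delta_P$ are lattice points. For a vertex $V$ of $\Box$, the divisor $\Psi(V)$ is integral, and it is principal if its degree is zero.
\item The \emph{contraction} fixed points correspond to the vertices $V$ of $\Box$ with $\deg\Psi(V)=0$. For such a point $x$, let $h_x$ be the section of $H$ of weight $V$. Then $\{h_x\neq0\}$ is an affine neighborhood of $x$ containing no other fixed point.
\item The remaining fixed points are \emph{contraction-free}. They correspond to the pairs $(P,\bfv)$, where $\bfv=(v,\Psi_P(v))$ is a vertex of $\Delta_P$ with $\deg\Psi(v)>0$. The invariant prime divisors through such a point are the $E\in\cE_P$ with $\nu_E(\bfv)=-\ell_E$.
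\end{enumerate}

\begin{remark}
The sources above work in characteristic zero, but these facts do not depend on that. The presentation by polyhedral divisors holds over every field \cite[Theorem 4.3]{Lan}. Applied to the section ring of $H$, it yields $\Box$ and $\Psi$, and shows that $\Psi(u)$ is semiample for rational $u\in\Box$. Hence $\widetilde X=\proj_Y\bigoplus_{m,\,u\in m\Box\cap M}\CO(\lfloor\Psi^m(u)\rfloor)$ maps birationally onto $X$, and $H$ pulls back to $\CO(1)$. Over $\CO_{Y,P}$, the variety $\widetilde X$ is the toric scheme of $\Delta_P$ \cite[IV.3]{KKMS}, so the vertices of $\Delta_P$ are integral because $H$ is Cartier. Each fixed point of $X$ comes from one of $\widetilde X$. Its description follows by inverting a homogeneous section of a multiple of $H$ which does not vanish there. At a contraction fixed point the resulting chart is positively graded, so $H$ is trivial on it, which gives $h_x$. Finally, \eqref{eq:ord} is the toric formula, pulled back along the \'etale map given by a local parameter at $P$.
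\end{remark}

\begin{example}\label{ex:running}
Take $Y=\PP^1$, $\Box=[0,6]$ and
\[
\Psi(u)=\tfrac u2\cdot[0]-\tfrac u3\cdot[\infty]+\min\{0,\tfrac{1-u}5\}\cdot[1].
\]
The vertex $6$ gives an $E_8$ singularity. The vertex $0$ gives the origin of a chart $\mathbb A^2$ with weights $2$ and $3$. The point $(1,0)$ is a vertex of $\Delta_{[1]}$, yet this chart has no function of weight $1$. Such gaps are what separates contraction fixed points from the toric case.
\end{example}

\subsection{Adjoint sections}
For a real divisor $\Gamma=\sum\Gamma_PP$ on $Y$, let
\[
\Omega(\Gamma)=\{\eta\mid-\ord_P\eta-1<\Gamma_P\text{ for all }P\}\cong H^0(Y,K_Y+\lceil\Gamma\rceil).
\]
By \eqref{eq:ord}, as in \cite[\S2.3]{AI}, we have
\begin{equation}\label{eq:global}
\Omega(\Psi^m(u))\chi^u\subset H^0(X,K_X+mH)\qquad\text{for }u\in M\cap m\Box^\circ.
\end{equation}
The next lemma follows from the vanishing of $H^1(Y,K_Y+G)$ for $\deg G>0$.

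\begin{lemma}\label{lemma:curve}
Let $G,G'$ be integral divisors on $Y$.
\begin{enumerate}
\item If $\deg G>0$, then $\Omega(G)$ has codimension one in $\Omega(G+P)$ for every $P$.
\item If $\deg\min(G,G')>0$, then $\Omega(\max(G,G'))=\Omega(G)+\Omega(G')$.
\end{enumerate}
\end{lemma}

We also need two facts on polyhedra. Both are checked facet by facet.

\begin{lemma}\label{lemma:convex}
Let $\Delta$ be a full-dimensional polyhedron with vertex $0$, and let $C$ be the cone it generates.
\begin{enumerate}
\item If $\sum\mu_j\bfz_j+\bfq\in C^\circ$ with $\bfz_j,\bfq\in C$ and $\mu_j>0$, then the same holds for any other positive coefficients $\mu_j$.
\item For $0<c<c'$, we have $C^\circ\cap c\Delta\subset c'\Delta^\circ$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lemma:borel}
Let $L$ be an invariant Cartier divisor. In the definition of $k$-jet ampleness of $L$, it suffices to consider fixed points $x_0,\ldots,x_k$. Likewise, $L$ separates all subschemes of length $r$, or all smoothable ones, as soon as it separates those among them which are invariant.
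\end{lemma}
\begin{proof}
The tuples $(x_0,\ldots,x_k,Z)$ such that $\fm_{x_0}\cdots\fm_{x_k}\subset I_Z$ and $L$ does not separate $Z$ form a closed invariant subset of $X^{k+1}\times\Hilb^r(X)$. If it is non-empty, it has a fixed point by Borel's theorem. For the second claim, argue in the same way on $\Hilb^r(X)$ or on its smoothable locus.
\end{proof}

\section{Contraction-Free Fixed Points}\label{sec:free}

Let $x$ be the contraction-free fixed point given by $(P,\bfv)$, and let $C$ be the cone generated by $\Delta_P-\bfv$. It is cut out by the $\nu_E$ with $x\in E$. By \eqref{eq:ord}, a homogeneous function with exponent in $C\setminus\{0\}$ lies in $\fm_x$. A homogeneous form $\theta$ is a local section of $K_X+mH$ at $x$ exactly when $e_P(\theta)-m\bfv\in C^\circ$.

\begin{prop}\label{prop:free}
Let $x_1,\ldots,x_q$ be distinct contraction-free fixed points, let $r_1,\ldots,r_q$ be positive integers with sum $r$, and let $m\geq n+r$. Then $K_X+mH$ separates the subscheme defined by $\prod\fm_{x_i}^{r_i}$.
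\end{prop}
\begin{proof}
Otherwise some non-zero linear form $\lambda=\sum\lambda_i$ on the space $\bigoplus_i\CO(K_X+mH)\otimes\CO_X/\fm_{x_i}^{r_i}$ kills all global sections. We may assume that it vanishes in all weights but one, say $u$. After discarding points, we may also assume that every $\lambda_i$ is non-zero.

Let $P_i,\bfv_i,C_i$ be the data of $x_i$. Let $y_i$ be the least integer such that $\lambda_i$ is non-zero on some local section with exponent $(u,y_i)$ at $P_i$. Then $\lambda_i$ is non-zero on every form with this exponent, so no such form is divisible by $r_i$ elements of $\fm_{x_i}$. Put $\bfp_i=(u,y_i)-m\bfv_i\in C_i^\circ$. We claim that
\begin{equation}\label{eq:chain}
\bfp_i-\sum_{j=1}^l\mu_j\bfz_j\in C_i\quad\Longrightarrow\quad\sum_{j=1}^l\mu_j\leq l+r_i-1
\end{equation}
for any non-zero lattice points $\bfz_j\in C_i$ and any $\mu_j\geq0$. Indeed, we may assume $\mu_j>0$. Then $\bfp_i-\sum(\lceil\mu_j\rceil-1)\bfz_j\in C_i^\circ$ by Lemma \ref{lemma:convex}, and so $\sum(\lceil\mu_j\rceil-1)<r_i$.

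By Carath\'eodory's theorem, $\bfp_i=\sum\mu_j(\bfw_j-\bfv_i)$ with $\mu_j>0$, for at most $n$ lattice points $\bfw_j\neq\bfv_i$ of $\Delta_{P_i}$. By \eqref{eq:chain},
\[
(u,y_i)=\kappa\bfv_i+\sum\mu_j\bfw_j,\qquad\kappa=m-\sum\mu_j\geq r-r_i+1.
\]
Thus $(u,y_i)\in m\Delta_{P_i}^\circ$ by Lemma \ref{lemma:convex}. It also follows that the $P_i$ are distinct. For if $P_{i'}=P_i$ with $i'\neq i$ and $y_{i'}\leq y_i$, then $\bfp_{i'}-\kappa(\bfv_i-\bfv_{i'})\in C_{i'}$. Since $\kappa>r_{i'}$, this contradicts \eqref{eq:chain}.

Let $G$ be the divisor with coefficient $y_i$ at each $P_i$, and equal to $\lceil\Psi^m(u)\rceil$ elsewhere. We show that $\deg G>0$. Write $u=\sum\kappa_VV$ with $\kappa_V>0$ and $\sum\kappa_V=m$, using at most $n$ vertices $V$ of $\Box$. Put $\Gamma=\sum\kappa_V\Psi(V)$ and $d_i=\Gamma_{P_i}-y_i$. By concavity $\Gamma\leq\Psi^m(u)$, so
\[
\deg G\geq\deg\Gamma-\sum d_i.
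\]
As $\deg\Gamma\geq0$, we are done if all $d_i$ are negative. Assume then that $d_1\geq0$. For every $i$,
\[
\bfp_i=\sum\kappa_V\big((V,\Psi_{P_i}(V))-\bfv_i\big)+d_i\cdot(0,-1),
\]
so $d_i\leq r_i$ by \eqref{eq:chain}. For $i=1$, one of the vectors in the sum must be zero, since otherwise \eqref{eq:chain} gives $m\leq n+r_1-1$. Let $V_0$ be the corresponding vertex. Then $\deg\Psi(V_0)\geq1$, because $x_1$ is contraction-free. At most $n$ non-zero vectors remain, so \eqref{eq:chain} gives $m-\kappa_{V_0}+d_1\leq n+r_1-1$. Therefore
\[
\deg\Gamma\geq\kappa_{V_0}\geq d_1+r-r_1+1>\sum d_i.
\]

Now pick $\eta\in\Omega(G+P_1)\setminus\Omega(G)$, using Lemma \ref{lemma:curve}. By \eqref{eq:global}, $\eta\chi^u$ is a global section. It is killed by $\lambda_i$ for $i\neq1$ but not by $\lambda_1$, a contradiction.
\end{proof}

\section{Contraction Fixed Points}\label{sec:contraction}

In this section $X$ is log canonical, and $x$ is a contraction fixed point. We replace $H$ by the divisor of $h_x$. Then $H$ is effective, $x$ corresponds to the vertex $0$ of $\Box$, and $\Psi(0)=0$. Write $U=\spec A$ for the complement of the support of $H$. An invariant prime divisor $E$ meets $U$ exactly when $\ell_E=0$.

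Let $D=\sum D_P\cdot P$ be the positively homogeneous function on $M_\RR$ which agrees with $\Psi$ near $0$. So $D_P(u)$ is the minimum of $\langle v_E,u\rangle/c_E$, taken over those $E$ over $P$ which meet $U$. The cone $\sigma$ generated by $\Box$ is pointed. It is given by $\deg D(u)\geq0$ and by $\langle v_E,u\rangle\geq0$ for the horizontal $E$ meeting $U$. The cone generated by $\Delta_P$ is
\[
C_P=\{(u,y)\mid u\in\sigma,\ y\leq D_P(u)\}.
\]
The weights of $A$ lie in $\sigma$, and $A_0=\KK$. Let $\omega=H^0(U,K_X)$. A non-zero form $\eta\chi^u$ lies in $\omega$ exactly when $\eta\in\Omega(D(u))$ and $\langle v_E,u\rangle>0$ for all horizontal $E$ meeting $U$. Since $K_X$ is Cartier, $\omega=A\cdot s$ for a homogeneous form $s=\eta_0\chi^w$.

\begin{lemma}\label{lemma:lc}
We have $w\in\sigma$, and each vertex $V$ of $\Box$ is the weight of a non-zero section $g_V$ of $H$.
\end{lemma}
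\begin{proof}
A primitive lattice vector $\gamma\in\sigma^\vee$ defines a divisorial valuation $f\chi^u\mapsto\langle\gamma,u\rangle$ with center on $U$. By \eqref{eq:ord}, its discrepancy is $\langle\gamma,w\rangle-1$. So log canonicity gives $w\in\sigma$. Next, $\nu_E(e_P(s))=1$ for every $E$ over $P$ which meets $U$, and hence $D_P(w)\leq-\ord_P\eta_0$. Thus $\deg K_Y\leq-\deg D(w)\leq0$. On a curve of genus at most one, an integral divisor which is principal or of positive degree has a section.
\end{proof}

\subsection{Families of divisors of degree zero}
For a non-zero homogeneous $b=f\chi^v\in A$, put $F_b=-\div f$. Triangulate $\Box$ using only its vertices, in such a way that every maximal simplex contains $0$. This writes each $u\in\sigma$ as $\sum_{V\neq0}\kappa_V(u)V$. The functions $\kappa_V\geq0$ are continuous, at most $n-1$ of them are non-zero at any point, and $\sum\kappa_V(u)\leq m$ for $u\in m\Box$. Define
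\[
F(u)=\sum_{V\neq0}\kappa_V(u)F_{g_V}.
\]
Then $\deg F(u)=0$ and $F(u)\leq D(u)$. In particular $F(u)=D(u)$ whenever $\deg D(u)=0$. Moreover, $F(u)\leq\Psi^m(u)$ for $u\in m\Box$.

Now fix a weight $u$ of $\omega$. Then $u\in w+\sigma\subset\sigma$ and $\omega_u=\Omega(D(u))\chi^u$. Choose $0<\eps<1$ such that $\eps\cdot(u,D_P(u))\in\frac12\Delta_P$ for all $P$. For a real divisor $\Gamma$, put
\[
\Gamma^\eps=(1-\eps)\Gamma+\eps D(u).
\]
Given a non-zero homogeneous $b\in A$ of weight $v$ with $u-v\in\sigma$, we consider
\begin{equation}\label{eq:path}
\Gamma_t=F(u-tv)+tF_b,\qquad 0\leq t\leq1.
\end{equation}
This is a continuous family of divisors of degree zero, with $\Gamma_t\leq D(u)$ and $\Gamma_0=F(u)$. The next lemma is a combinatorial version of Skoda's theorem \cite[\S9.6]{Laz}.

\begin{lemma}\label{lemma:skoda}
Let $\theta\in\Omega(\Gamma_t^\eps)\chi^u$. Then either $\theta\in g_V\omega$ for some $V\neq0$, or
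\[
\ord_E\theta+1>(1-\eps)t\ord_Eb-n\ell_E
\]
for every component $E$ of $H$.
\end{lemma}
\begin{proof}
Put $\kappa_V=(1-\eps)\kappa_V(u-tv)$. For $E\in\cE_P$, formula \eqref{eq:ord} gives
\[
\ord_E\theta+1\geq\sum\kappa_V\ord_Eg_V+(1-\eps)t\ord_Eb+\eps\,\nu_E(u,D_P(u)).
\]
If $E$ meets $U$, all terms on the right are non-negative. So if some $\kappa_V$ exceeds $1$, then $\ord_E\theta\geq\ord_Eg_V$ for all such $E$, and $\theta\in g_V\omega$. Otherwise $\sum\kappa_V\leq n-1$. Then the first term is at least $-(n-1)\ell_E$, and the last is at least $-\ell_E/2$.
\end{proof}

\subsection{Admissible linear forms}
We regard linear forms on $\omega_u$ as linear forms on $\omega$ which vanish in all other weights.

\begin{definition}
A non-zero linear form $\lambda$ on $\omega_u$ is \emph{admissible} if it kills $H^0(X,K_X+nH)$ and $g_V\omega$ for all $V\neq0$. A real divisor $\Gamma\leq\lceil D(u)\rceil$ is \emph{null} if $\lambda$ kills $\Omega(\Gamma)\chi^u$.
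\end{definition}

Fix an admissible $\lambda$. By Lemma \ref{lemma:skoda} with $b=1$, the divisor $F(u)^\eps$ is null. Choose an integral divisor $G$ which is maximal among the null divisors with
\[
F(u)^\eps\leq G\leq\lceil D(u)\rceil.
\]
Call $P$ \emph{critical} if $G_P<D_P(u)$. Critical points exist because $\lambda\neq0$. Fix one, and put $\bfu=(u,G_P)$. From $F(u)^\eps\leq G$ we get
\begin{equation}\label{eq:between}
F_P(u)<G_P<D_P(u).
\end{equation}
So $G$ and $D(u)$ have positive degree. It follows that $u\in\sigma^\circ$ and $\bfu\in C_P^\circ$. By Lemma \ref{lemma:curve} and the maximality of $G$,
\begin{equation}\label{eq:live}
\lambda(\eta\chi^u)\neq0\qquad\text{for all }\eta\in\Omega(G+P)\setminus\Omega(G).
\end{equation}

\begin{lemma}\label{lemma:form}
Let $\Gamma\leq D(u)$ have degree zero and satisfy $\Gamma^\eps\leq G$. Then there is a form $\theta=\eta\chi^u\in\omega$ with $\lambda(\theta)\neq0$ and $e_P(\theta)=\bfu$, such that $-\ord_Q\eta-1<\Gamma_Q$ for all $Q\neq P$.
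\end{lemma}
\begin{proof}
We have $\Gamma\leq G$ and $\Gamma_P<G_P$. Let $G'$ be obtained from $\lceil\Gamma\rceil$ by changing the coefficient at $P$ to $G_P$. Then $G'\leq G$ and $\deg G'>0$. Take $\eta\in\Omega(G'+P)\setminus\Omega(G')$ and apply \eqref{eq:live}.
\end{proof}

\begin{lemma}\label{lemma:connected}
Let $b$ and $\Gamma_t$ be as in \eqref{eq:path}. Assume that $\lambda$ kills $b\omega$, and that $\Gamma_t^\eps$ is null for all $t\in[0,1]$. Then $\nu_E(\bfu-e_P(b))\leq0$ for some $E\in\cE_P$ which meets $U$.
\end{lemma}
\begin{proof}
The set of those $t$ with $\Gamma_t^\eps\leq G$ is closed and contains $0$. It is also open. Indeed, let $t$ belong to it. As $\deg\Gamma_t^\eps>0$, we have $\deg\min(\Gamma_{t'}^\eps,G)>0$ for $t'$ near $t$. By Lemma \ref{lemma:curve}, $\max(\lceil\Gamma_{t'}^\eps\rceil,G)$ is then null, and so equals $G$. We conclude that $\Gamma_1^\eps\leq G$.

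Let $\theta$ be the form which Lemma \ref{lemma:form} provides for $\Gamma_1=F(u-v)+F_b$. If $E$ meets $U$ and lies over $Q\neq P$, then
\[
\nu_E(e_Q(\theta/b))>\nu_E(u-v,F_Q(u-v))\geq0,
\]
so $\theta/b$ is regular along $E$. But $\theta\notin b\omega$, as $\lambda(\theta)\neq0$. So $\theta/b$ has a pole along some $E\in\cE_P$ which meets $U$.
\end{proof}

\begin{lemma}\label{lemma:cara}
We can write $\bfu=\bfp+\bfz_1+\cdots+\bfz_l$, where $l\geq0$ and the $\bfz_i$ are lattice points of $\Delta_P$ with non-zero image in $M$, in such a way that the following holds. For $0\leq i\leq l$, the point $\bfp+\bfz_1+\cdots+\bfz_i$ is the exponent at $P$ of a homogeneous section of $K_X+(n+1+i)H$.
\end{lemma}
\begin{proof}
Let $\Delta^+$ be the convex hull of those lattice points of $\Delta_P$ at which the concave function
\[
\delta(v,y)=y+\sum_{Q\neq P}\Psi_Q(v)
\]
is non-negative. (This is a lattice polytope inside an Okounkov body of $H$, compare \cite{Pet}.) It contains the vertices of $\Delta_P$ and the points $e_P(g_V)$, and its only point over $0\in M$ is the origin. So the cone $C^+$ which it generates projects onto $\sigma$, and contains both $(u,F_P(u))$ and $(u,D_P(u))$. Since $u\in\sigma^\circ$, \eqref{eq:between} shows that $\bfu$ is interior to $C^+$.

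Write $\bfu=\sum\mu_j\bfw_j$ with $\mu_j>0$, using at most $n$ non-zero lattice points $\bfw_j\in\Delta^+$. Let the list $\bfz_1,\ldots,\bfz_l$ consist of $\lceil\mu_j\rceil-1$ copies of each $\bfw_j$. The remainder $\bfp$ is a lattice point of $n\Delta^+$. By Lemma \ref{lemma:convex}, the point $(v,y)=\bfp+\bfz_1+\cdots+\bfz_i$ is interior to $m\Delta^+$, where $m=n+1+i$. As $\delta$ is positive on the interior of $\Delta^+$, the divisor
\[
G'=yP+\sum_{Q\neq P}\lceil\Psi^m_Q(v)\rceil Q
\]
has positive degree. Also $G'+P\leq\lceil\Psi^m(v)\rceil$. For $\eta\in\Omega(G'+P)\setminus\Omega(G')$, the form $\eta\chi^v$ is the required section by \eqref{eq:global}.
\end{proof}

\subsection{Generating the local ring}

\begin{prop}\label{prop:contraction}
Let $\fb\subset A$ be the ideal generated by the homogeneous $b$ of non-zero weight with $bs\in H^0(X,K_X+(n+2)H)$. Then
\begin{enumerate}
\item $s\in H^0(X,K_X+(n+1)H)$;
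\item $A=\fb+s^{-2}\cdot H^0(X,2K_X+(2n+2)H)$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that the first claim fails. We have $\omega_w=\KK s$, and $w$ is not a weight of $g_V\omega$ for $V\neq0$. So any non-zero linear form on $\omega_w$ is admissible. Lemma \ref{lemma:cara} then gives a non-zero section of $K_X+(n+1)H$ with weight in $w-\sigma$. As all weights of $\omega$ lie in $w+\sigma$, this section is a scalar multiple of $s$, a contradiction.

Suppose that the second claim fails. Then for some $u$ there is a non-zero linear form $\lambda$ on $\omega_u$ which kills $\fb\omega$, and kills every $\theta$ with $\theta s\in H^0(X,2K_X+(2n+2)H)$. By the first claim, $g_V\in\fb$ for $V\neq0$, the form $\lambda$ is admissible, and $u\neq w$.

Choose $G$ and $P$ as above, and apply Lemma \ref{lemma:cara}. If $\bfp$ does not lie over $w$, take $i=0$. Otherwise $l\geq1$, and we take $i=1$. In both cases we find a homogeneous section $bs$ of $K_X+(n+2)H$ such that $b$ has weight $v\neq0$ and
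\begin{equation}\label{eq:b}
\bfu-e_P(b)\in e_P(s)+C_P.
\end{equation}
In particular $b\in\fb$ and $u-v\in w+\sigma\subset\sigma$.

We check that the divisors $\Gamma_t^\eps$ attached to $b$ are null. Let $\theta\in\Omega(\Gamma_t^\eps)\chi^u$, and put $t'=(1-\eps)t$. By Lemma \ref{lemma:skoda}, either $\theta\in\fb\omega$, or
\[
\ord_E(\theta s)+1>t'\ord_E(bs)+(1-t')\ord_Es-n\ell_E\geq-(2n+2)\ell_E
\]
for every component $E$ of $H$. In the second case $\theta s$ is a section of $2K_X+(2n+2)H$. So $\lambda(\theta)=0$ in both cases, and Lemma \ref{lemma:connected} applies. But \eqref{eq:b} gives $\nu_E(\bfu-e_P(b))\geq\nu_E(e_P(s))=1$ for all $E\in\cE_P$ which meet $U$. This is a contradiction.
\end{proof}

\section{Jet Ampleness}\label{sec:jets}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $k$. The case $k=0$ follows from Lemma \ref{lemma:borel}, Proposition \ref{prop:free} and Proposition \ref{prop:contraction}(1).

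In particular, $B=K_X+(n+2)H$ is basepoint free. The morphism it defines separates any two fixed points. If both are contraction-free, this is Proposition \ref{prop:free}. If one of them is a contraction fixed point $x$, multiply $h_x$ by a section of $K_X+(n+1)H$ which does not vanish at $x$.

Let $k\geq1$ and $L=(k+1)K_X+mH$. By induction, $L-B$ is $(k-1)$-jet ample. Let $x_1,\ldots,x_q$ be distinct fixed points, and let $r_i\geq1$ have sum $k+1$. Let $\lambda$ be a linear form on $\bigoplus_i\CO(L)\otimes\CO_X/\fm_{x_i}^{r_i}$ which kills all global sections. By Lemma \ref{lemma:borel}, it is enough to show that $\lambda=0$.

Suppose that $\beta\in H^0(X,B)$ vanishes at some $x_i$. Then $\lambda(\beta\,\cdot)$ kills the global sections of $L-B$, and it factors through the jets obtained by lowering $r_i$ by one. Hence
\begin{equation}\label{eq:kill}
\lambda(\beta\,\cdot)=0.
\end{equation}
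If $q\geq2$, then for each $j$ we can choose such a $\beta$ with $\beta(x_j)\neq0$, and so $\lambda=0$. We are left with a single point $x$.

If $x$ is contraction-free, the sections $\beta$ generate $\fm_x\CO(B)$ at $x$, by Proposition \ref{prop:free} and Nakayama's lemma. By \eqref{eq:kill}, $\lambda$ factors through the fiber of $\CO(L)$ at $x$. Since $L=(L-B)+B$ is basepoint free, $\lambda=0$.

If $x$ is a contraction fixed point, we use the notation of \S\ref{sec:contraction}. By \eqref{eq:kill}, $\lambda$ kills $\fb s^{k+1}$. It also kills $s^{k-1}\cdot H^0(X,2K_X+(2n+2)H)$, which consists of global sections of $L$ by Proposition \ref{prop:contraction}(1). By Proposition \ref{prop:contraction}(2), these two spaces span $As^{k+1}=H^0(U,L)$. So again $\lambda=0$.
\end{proof}

\begin{remark}
The additional copies of $K_X$ are only needed at contraction fixed points. If there are none, Proposition \ref{prop:free} and Lemma \ref{lemma:borel} show that $K_X+mH$ is $k$-jet ample for $m\geq n+k+1$, as in the toric case \cite{GZ}.
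\end{remark}

\section{Finite Subschemes}\label{sec:finite}

Let $X$ be as in Theorem \ref{thm:finite}. We fix a contraction fixed point $x$ and keep the notation of \S\ref{sec:contraction}.

\subsection{The rank of a linear form}

\begin{definition}
Let $\lambda$ be a non-zero linear form on some $\omega_u$. Its \emph{rank} $\rho(\lambda)\geq1$ is the supremum of those $l$ for which there are rational functions $g_1,\ldots,g_l$ and rational $n$-forms $\theta_1,\ldots,\theta_l$ such that all $g_i\theta_j$ lie in $\omega$ and the matrix $(\lambda(g_i\theta_j))$ is invertible.
\end{definition}

The first part of the next lemma is a local form of the usual determinantal lower bound for border rank, compare \cite{LO}.

\begin{lemma}\label{lemma:rank}
Let $\lambda$ be a non-zero linear form on $\omega_u$.
\begin{enumerate}
\item Suppose that $\lambda$ kills $I_Z\omega$, where $Z$ has length $r$ and support $\{x\}$. If $Z$ is smoothable or $\CO_{X,x}$ is factorial, then $\rho(\lambda)\leq r$.
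\item If $g\in A$ is homogeneous of non-zero weight and $\lambda(g\,\cdot)\neq0$, then $\rho(\lambda)\geq\rho(\lambda(g\,\cdot))+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, take $g_i,\theta_j$ as in the definition. If $\CO_{X,x}$ is factorial, we may rescale so that the $g_i$ lie in $\CO_{X,x}$ and have no common factor. Then the $\theta_j$ are regular at $x$. So our matrix comes from a bilinear form on $\CO_Z\times\CO_Z$, and $l\leq r$.

If $Z$ is smoothable, it is the special fiber of a finite flat family $\mathcal Z$ of subschemes of $U$ over $\KK[[t]]$, whose geometric generic fiber consists of $r$ points. Lift the linear form $a\mapsto\lambda(as)$ on $\CO_Z$ to a $\KK[[t]]$-linear form on $\CO_{\mathcal Z}$. Over the algebraic closure of $\KK((t))$, the lift is a linear combination of $r$ point evaluations. The matrix $(g_i\theta_j/s)$ has entries in $A$, and its $2\times2$ minors vanish, so it has rank at most one at each point. Thus our matrix is the specialization of a matrix of rank at most $r$.

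For the second claim, take $g_1,\ldots,g_l$ and $\theta_1,\ldots,\theta_l$ as in the definition, but for $\lambda(g\,\cdot)$. Put $I=\sum Ag_i$, $J=\sum A\theta_j$, and
\[
\overline I=I/\{a\in I\mid\lambda(aJ)=0\}.
\]
This finitely generated $A$-module is killed by a power of $\fm_x$, and $\rho(\lambda)\geq\dim\overline I$. The classes of $gg_1,\ldots,gg_l$ are linearly independent. Since $g$ acts nilpotently on $\overline I$, it does not act surjectively, and so $\dim\overline I>l$.
\end{proof}

\begin{prop}\label{prop:rank}
If a non-zero linear form $\lambda$ on $\omega_u$ kills the space $H^0(X,K_X+mH)$, then $\rho(\lambda)>m-n$.
\end{prop}
\begin{proof}
We use induction on $m$, the case $m\leq n$ being trivial. Let $m\geq n+1$. For $V\neq0$, the form $\lambda(g_V\,\cdot)$ kills $H^0(X,K_X+(m-1)H)$. If it is non-zero, we conclude by induction and Lemma \ref{lemma:rank}(2). So we may assume that $\lambda$ is admissible, and choose $G$ as in \S\ref{sec:contraction}.

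\emph{Step 1: two constraints.} Let $P$ be any critical point and $\bfu=(u,G_P)$. We claim that
\begin{gather}
\bfu\notin(m-\tfrac12)\Delta_P,\label{eq:far}\\
\bfu-\kappa\, e_P(g_V)\in C_P\ \Longrightarrow\ \kappa\leq1\qquad(V\neq0).\label{eq:small}
\end{gather}
If \eqref{eq:far} fails, then $\bfu\in m\Delta_P^\circ$ by Lemma \ref{lemma:convex}, and $F(u)\leq\Psi^m(u)$. By \eqref{eq:global}, the form which Lemma \ref{lemma:form} provides for $F(u)$ is then a section of $K_X+mH$. This is impossible, as $\lambda$ does not kill it. If \eqref{eq:small} fails, then $\bfu-e_P(g_V)\in C_P^\circ$ by Lemma \ref{lemma:convex}. Take $b=g_V$ in \eqref{eq:path}. By Lemma \ref{lemma:skoda}, every element of $\Omega(\Gamma_t^\eps)\chi^u$ lies in $g_{V'}\omega$ for some $V'\neq0$, or in $H^0(X,K_X+(n+1)H)$. So all $\Gamma_t^\eps$ are null, which contradicts Lemma \ref{lemma:connected}.

\emph{Step 2: a direction of linearity.} Let $E_0$ be the orbit closure over a general point $Q_0\in Y$. For some $c>0$ the divisor $cE_0$ is Cartier, so on $U$ it is the divisor of a homogeneous function $f_0\chi^{u_0}$. By \eqref{eq:ord}, we have $\langle v_E,u_0\rangle=0$ for the horizontal $E$ meeting $U$. For those $E$ over a point $Q$ which meet $U$, the number $\langle v_E,u_0\rangle/c_E$ is the coefficient of $Q$ in $cQ_0-\div f_0$. Hence $\deg D(u_0)=c$ and
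\begin{equation}\label{eq:linear}
D(v+tu_0)=D(v)+tD(u_0)\qquad\text{for all }v\in M_\RR,\ t\in\RR.
\end{equation}
Moreover, if $v\in\sigma$, then $v+tu_0\in\sigma$ as long as $\deg D(v)+tc\geq0$.

We claim that for each critical $P$, the polyhedron $\Delta_P$ has a vertex $\bfz=(z,D_P(z))$ with $z$ a positive multiple of $u_0$. Let $C'$ be the cone generated by the $e_P(g_V)$. If $\bfu\in C'$, then Carath\'eodory's theorem and \eqref{eq:small} give $\bfu\in n\Delta_P$, against \eqref{eq:far}. So $\bfu\notin C'$. As $(u,F_P(u))\in C'$, it follows from \eqref{eq:between} that $(u,D_P(u))\notin C'$. Thus some extremal ray of $C_P$ on the graph of $D_P$ is not contained in $C'$. This ray is spanned by a vertex $\bfz=(z,D_P(z))$ of $\Delta_P$. We have $D(z)\neq F(z)$, so $\deg D(z)>0$. Therefore $\bfz\pm t(u_0,D_P(u_0))\in C_P$ for small $t$. By extremality, $z$ is a multiple of $u_0$, and comparing degrees shows that it is a positive one.

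\emph{Step 3: choice of the critical point.} Consider the divisors
\[
\big(F(u-tu_0)+tD(u_0)\big)^\eps\leq D(u),\qquad0\leq t\leq\deg D(u)/c.
\]
They move continuously from $F(u)^\eps\leq G$ to $D(u)$. Let $t$ be the first parameter at which the coefficient at some critical point $P$ equals $G_P$, and let $\Gamma$ be the divisor at that moment. Then $\Gamma\leq G$ and $\Gamma_P=G_P$. For this $P$, take $\bfz$ as in Step 2 and write $(1-\eps)tu_0=\mu z$. We obtain
\[
\bfu=\sum\kappa_Ve_P(g_V)+\mu\bfz+\eps\cdot(u,D_P(u)),
\]
with $\kappa_V=(1-\eps)\kappa_V(u-tu_0)$. At most $n-1$ of these are non-zero, and each is at most one by \eqref{eq:small}. So $\bfu\in(n-\frac12+\mu)\Delta_P$, and \eqref{eq:far} gives $\mu>m-n$. With $\Theta=D(z)$, we conclude that
\begin{equation}\label{eq:slope}
\deg\Gamma/\deg\Theta\geq\mu>m-n.
\end{equation}
Note that $\Gamma_P$ and $\Theta_P$ are integers.

\emph{Step 4: counting.} This step imitates the count of an Ap\'ery set in a numerical semigroup. For $a,j\in\ZZ$, put
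\[
B_{a,j}=\lfloor a\Gamma+j\Theta\rfloor,\qquad\iota_{a,j}=h^0(B_{a,j})-h^0(B_{a,j}-P)\in\{0,1\}.
\]
Rounding changes degrees by a bounded amount. So $\iota_{a,j}=0$ when $a\deg\Gamma+j\deg\Theta$ is negative, and $\iota_{a,j}=1$ when it exceeds a fixed constant. It follows that
\[
\sum_{a=1}^q\sum_{j\in\ZZ}(\iota_{a,j}-\iota_{a-1,j})=\sum_{j\in\ZZ}(\iota_{q,j}-\iota_{0,j})=q\,\frac{\deg\Gamma}{\deg\Theta}+O(1)
\]
as $q\to\infty$. By \eqref{eq:slope}, there is an $a$ for which the set
\[
\mathcal J=\{j\mid\iota_{a,j}=1,\ \iota_{a-1,j}=0\}
\]
has more than $m-n$ elements. By Riemann--Roch, $\Omega(-B_{a-1,j})$ has codimension $1-\iota_{a-1,j}$ in $\Omega(P-B_{a-1,j})$. So for $j\in\mathcal J$ we can choose
\begin{align*}
f_j&\in H^0(B_{a,j})\setminus H^0(B_{a,j}-P),\\
\eta_j&\in\Omega(P-B_{a-1,j})\setminus\Omega(-B_{a-1,j}).
\end{align*}
Put $g_j=f_j\chi^{jz}$ and $\theta_j=\eta_j\chi^{u-jz}$. Using \eqref{eq:linear} and $\Gamma_P<D_P(u)$, we find
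\[
B_{a,i}-B_{a-1,j}+P\leq\lceil\Gamma+(i-j)\Theta\rceil+P\leq\lceil D(u+(i-j)z)\rceil.
\]
Since also $\langle v_E,z\rangle=0$ for the horizontal $E$ meeting $U$, all products $g_i\theta_j$ lie in $\omega$. For $i\neq j$ their weight differs from $u$, so $\lambda$ kills them. For $i=j$ we have $f_j\eta_j\in\Omega(G+P)\setminus\Omega(G)$, so $\lambda(g_j\theta_j)\neq0$ by \eqref{eq:live}. Hence $\rho(\lambda)\geq\#\mathcal J>m-n$.
\end{proof}

\subsection{Separation}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We use induction on $r$. By Lemma \ref{lemma:borel}, we may assume that the subscheme $Z$ is invariant, and so supported at fixed points. If these are all contraction-free, Proposition \ref{prop:free} applies, with $r_i$ the length of $Z$ at $x_i$.

Otherwise $Z=Z_x\sqcup Z'$, where $Z_x$ is supported at a contraction fixed point $x$. If $Z$ is smoothable, then so are $Z_x$ and $Z'$, since a finite family over $\KK[[t]]$ splits according to the components of its special fiber. Suppose that $Z'$ has length $r'>0$. By induction, $K_X+(m-r')H$ separates $Z_x$. Multiplying by $h_x^{r'}$, we get sections of $K_X+mH$ which vanish on $Z'$ and are arbitrary on $Z_x$. By induction $K_X+mH$ also separates $Z'$, so it separates $Z$.

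Finally, suppose that $Z=Z_x$ is not separated. Then some non-zero linear form $\lambda$ on some $\omega_u$ kills both $I_Z\omega$ and $H^0(X,K_X+mH)$. Lemma \ref{lemma:rank} gives $\rho(\lambda)\leq r\leq m-n$, which contradicts Proposition \ref{prop:rank}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:va}]
We must separate all subschemes of length two. The locally factorial case is part of Theorem \ref{thm:finite}. In characteristic zero, the jet schemes of a local complete intersection variety with rational singularities are irreducible \cite{Mus}. So every tangent vector is a limit of tangent vectors at smooth points, and every subscheme of length two is smoothable.
\end{proof}

\section{Adjoint Divisors That Are Not Very Ample}\label{sec:examples}

To prove Theorem \ref{thm:ex}, we produce a very singular curve of degree one. This follows the pattern of Miranda's examples of small Seshadri constants \cite[Example 5.2.1]{Laz}. We place the curve on a quotient singularity in order to make its embedding dimension large.

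\begin{proof}[Proof of Theorem \ref{thm:ex}]
\emph{Step 1: a $\KK^*$-surface.} Choose a prime $p>a^2$ different from the characteristic, and put $b=a+p$. Let $\mu_p$ act on $\KK[\xi,\zeta]$ by scalars, and give the invariant monomial $\xi^i\zeta^j$ the degree $(ai+bj)/p$. Let $S_0=\proj\KK[\xi,\zeta]^{\mu_p}[t]$, with $t$ of degree one. This is a toric surface, on which the grading of $\KK[\xi,\zeta]^{\mu_p}$ defines a $\KK^*$-action. Let $x$ be the origin of the chart $t\neq0$.

The monomials $\varphi=\xi^b/\zeta^a$ and $\tau=\zeta/\xi$ have degrees $0$ and $1$, and form a basis of the character lattice. Let $C\subset S_0$ be the closure of the curve $\varphi=1$. It meets the toric boundary at $x$, and transversally at one smooth point of the curve $t=0$. The generator $\xi^{p-j}\zeta^j$ restricts to $\tau^{a+j}$ on $C$. So the affine part of $C$ has coordinate ring
\begin{equation}\label{eq:curve}
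\KK[\tau^a,\tau^{a+1},\ldots,\tau^{a+p}]=\KK+\tau^a\KK[\tau].
\end{equation}
The intersection numbers of $C$ with the boundary curves $\xi=0$, $\zeta=0$ and $t=0$ are $a/p$, $b/p$ and $1$. Since $\div(\varphi-1)=C-a\{\zeta=0\}$, we get
\[
C^2=a+\frac{a^2}p,\qquad K_{S_0}\cdot C=-2-\frac{2a}p.
\]
Blow up the point at infinity of $C$, and then of its strict transforms, $a+1$ times in all. Also resolve equivariantly the singular points other than $x$, none of which lies on $C$. On the resulting $\KK^*$-surface $S$,
\[
C^2=\frac{a^2}p-1<0,\qquad K_S\cdot C=a-1-\frac{2a}p<a-1.
\]

By adding a positive multiple of $C$ to an ample invariant divisor and rescaling, we get an invariant Cartier divisor $N$ with $N\cdot C=0$. Any $\QQ$-divisor of positive degree on $C$ becomes ample after adding a large multiple of $N$. Indeed, the sum is positive on $C$ and is an ample divisor plus a positive multiple of $C$, so Nakai's criterion applies. The last exceptional curve over the point at infinity is Cartier and has degree one on $C$. Hence there are invariant Cartier divisors $L$ and $R$ such that $L$ and $R-K_S$ are ample and
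\[
L\cdot C=1,\qquad R\cdot C=a-1.
\]

\emph{Step 2: a Gorenstein threefold.} Consider
\[
\pi:X_0=\spec_S\bigoplus_{i\geq0}\CO_S(i(R-K_S))\to S,
\]
with its action of $(\KK^*)^2$, and identify $S$ with the zero section. Over $S\setminus\{x\}$ this is a line bundle, and so $K_{X_0}\sim\pi^*R$. Over the chart containing $x$, it is the quotient of $\mathbb A^3$ by $\mu_p$ with weights $(1,1,-2)$. So $x$ is the only singular point of $X_0$, and it is a Gorenstein $\QQ$-factorial toric singularity.

Contracting the zero section gives the affine cone over $(S,R-K_S)$. Away from its vertex, the corresponding projective cone has just one singular point, the toric quotient singularity with weights $(1,1,2)$ at infinity. Let $W$ be obtained from this cone by a projective toric resolution of that point. Gluing $X_0$ to the complement of the vertex in $W$, we get a complete complexity-one $T$-variety $X$, singular only at $x$. The morphism $X\to W$ contracts $S$ and is an isomorphism elsewhere.

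Extend $\pi^*L$ to a Cartier divisor on $X$. It is ample on $S$, hence ample over $W$. Adding the pullback of a sufficiently ample divisor on $W$, we obtain an ample Cartier divisor $H$. By construction,
\[
H\cdot C=1,\qquad K_X\cdot C=a-1.
\]
For $n>3$, we take the product with $(\PP^{n-3},\CO(1))$, which preserves these numbers.

\emph{Step 3: jets along $C$.} Let $k\geq1$. By \eqref{eq:curve}, the $(k+1)$-st power of the maximal ideal of $C$ at $x$ is $\tau^{(k+1)a}\KK[\tau]$, and $\tau^{(k+1)a-1}$ is regular at $x$. So a $k$-jet ample divisor has a section whose pullback to the normalization of $C$ vanishes to order exactly $(k+1)a-1$ at $\tau=0$. Its degree on $C$ is at least this large. But for $j\leq k$ and $m<a$,
\[
(jK_X+mH)\cdot C\leq(k+1)(a-1)<(k+1)a-1.\qedhere
\]
\end{proof}

By Theorem \ref{thm:finite}, the tangent vectors which $K_X+mH$ fails to separate here, for $n+2\leq m<a$, are not limits of pairs of points. We end by showing that Theorem \ref{thm:main} fails without log canonicity.

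\begin{example}\label{ex:nonlc}
For $c\geq0$, consider the toric $\PP^3$-bundle over $\PP^1$ whose Cox coordinates are $s_0,s_1$ of degree $(1,0)$, $x_0$ of degree $(0,1)$, and $x_1,x_2,x_3$ of degree $(-c,1)$. A smooth quartic form in $x_1,x_2,x_3$ defines a normal Gorenstein threefold $X$. Scaling $s_1$ and $x_0$ gives a torus action of complexity one. The class $H=(1,1)$ is ample, and $K_X=(-c-2,0)$ by adjunction. On the curve $x_1=x_2=x_3=0$, the divisor $(k+1)K_X+mH$ has degree $m-(k+1)(c+2)$. For any given $k$ and $m$, this is negative once $c$ is large.
\end{example}

\end{document}
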